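\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title[Proper realizations of the zero Poisson structure]{An obstruction theorem for proper symplectic realizations of the zero Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a closed symplectic manifold can fibre over a sphere of dimension at least two with coisotropic fibres. We prove, in every dimension, that it cannot if the characteristic foliation is locally trivial over the base. Over $S^2$ we prove that it cannot if this foliation is calibrated by a closed two-form. The question without either hypothesis remains open.
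\end{abstract}

\maketitle

\section{Introduction}

Every Poisson manifold has a \emph{symplectic realization}, that is, a surjective Poisson submersion from a symplectic manifold. This goes back to Karasev \cite{karasev} and Weinstein \cite{weinstein}. Obstructions appear once a global condition is imposed on the realization. Crainic and Fernandes \cite{cf} proved that complete realizations exist precisely for the integrable Poisson manifolds.

Much less is known about \emph{proper} realizations; we refer to \cite{cfm} for the general theory. Those with isotropic fibres are governed by transverse integral affine structures \cite{dd, cfmt}. For arbitrary fibres there are obstructions coming from the modular class and from the homology classes of Poisson transversals \cite{fm}.

These last obstructions vanish for the simplest Poisson structure, the zero structure on a closed oriented manifold $M$. Its realizations are the surjective submersions $\mu:(X,\omega)\to M$ with coisotropic fibres. The cotangent bundle is a complete realization, but it is not proper. Proper realizations of the smallest dimension, $\dim X=2\dim M$, are Lagrangian fibrations, and for them the theory of action coordinates gives the following (see \cite{duistermaat}):

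\begin{theorem}\label{classical}
The base $M$ of a proper Lagrangian fibration with connected fibres carries an integral affine structure. In particular, the universal cover of $M$ admits a local diffeomorphism to $\R^{\dim M}$.
\end{theorem}

When $\dim X>2\dim M$ there need not be any invariant tori on which to measure actions. Theorem \ref{classical} does not extend as it stands, since the base may have no affine structure at all (Example \ref{ex:nil}). To our knowledge the following question is open for every $k\geq 2$.

\begin{question}\label{question}
Does the zero Poisson structure on $S^k$ admit a proper symplectic realization?
\end{question}

We answer it in the negative for two classes of realizations, with no restriction on the dimension or the topology of $X$. Both are described by the \emph{characteristic foliation} $\F$, which is tangent to the symplectic orthogonal of the fibres. Its leaves in $\mu^{-1}(x)$ are the orbits of a locally free action of $T_x^*M$, and they need not be compact. We call a submanifold of $X$ made of leaves \emph{persistent} if it is a locally trivial bundle of compact foliated manifolds over $M$.

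\begin{theorem}\label{main}
Let $\mu:(X,\omega)\to M$ be a proper symplectic realization of the zero Poisson structure on a connected manifold $M$ of dimension $k\geq 1$.
\begin{enumerate}[(i)]
\item If $X$, or some submanifold of $X$, is persistent, then the universal cover of $M$ admits a local diffeomorphism to $\R^k$. In particular, $M$ is not a closed manifold with finite fundamental group.
\item Let $J$ be an almost complex structure on $M$. Suppose that a closed two-form on $X$ tames the complex structure which $J$ induces on the leaves of $\F$. Then every $J$-holomorphic map $S^2\to M$ is constant. If $M$ is closed with finite fundamental group, so is every $J$-holomorphic map $\C\to M$.
\item If $M=S^2$, then no closed two-form on $X$ is positive on the leaves of $\F$. Equivalently, $\F$ has a non-zero foliation cycle which is homologous to zero.
\end{enumerate}
\end{theorem}

The proof has two independent parts.
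\begin{enumerate}
\item For (i) we construct action coordinates from an ergodic invariant measure instead of a torus. The construction combines Mineur's formula for the actions \cite{mineur} with Schwartzman's idea of regarding invariant measures as cycles \cite{schwartzman}. Ergodicity makes the resulting functions independent.
\item For (ii) and (iii) we add $\epsilon$ times the given two-form to $\omega$. The fibres become symplectic, and the symplectic connection has curvature of order $1/\epsilon$. This is incompatible with the holomorphic sections provided by the Seidel representation \cite{seidel, lmp, mcduff}. The idea of bounding curvature by means of holomorphic sections is due to Polterovich \cite{polterovich}.
\end{enumerate}

Theorem \ref{main} falls short of a complete answer to Question \ref{question}. We do not exclude a realization of $S^k$ which has no persistent submanifold and, when $k=2$, has a null-homologous foliation cycle.

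\section{Preliminaries}

\subsection{Realizations of the zero Poisson structure}

Manifolds are smooth, Hausdorff and without boundary. The facts in this subsection are standard, see \cite{cfm}.

\begin{definition}
A \textbf{proper realization} of a connected manifold $M$ is a proper surjective submersion $\mu:(X,\omega)\to M$ from a symplectic manifold such that $\{f\circ\mu,g\circ\mu\}=0$ for all $f,g\in C^\infty(M)$.
\end{definition}

We fix such a realization from now on. By Ehresmann's theorem it is a fibre bundle. Write $X_x=\mu^{-1}(x)$ and $V=\ker d\mu$. For $y\in X_x$ define $\rho_y:T_x^*M\to T_yX$ by
\begin{equation}\label{rho}
\omega(\rho_y\xi,w)=\xi(d\mu(w)),\qquad w\in T_yX.
\end{equation}
This map is injective and its image is $V_y^\omega$. The vanishing of the brackets means that $V^\omega\subset V$.

The vector field $\rho(df)$ is a Hamiltonian vector field of $f\circ \mu$. It follows that the vector fields $\rho(\xi)$, $\xi\in T_x^*M$, commute on the compact fibre $X_x$. They integrate to a locally free action of the vector group $T_x^*M$, which we write $(\xi,y)\mapsto\xi\cdot y$. The orbits are the leaves of the \textbf{characteristic foliation} $\F$, with $T\F=V^\omega$. The map $\xi\mapsto\xi\cdot y$ is the universal covering of the leaf through $y$.

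Consider the manifold
$$\mathcal{C}=\{(y,\xi)\in X\times T^*M \mid \xi\in T^*_{\mu(y)}M\}$$
with the maps $e_0(y,\xi)=y$ and $e_1(y,\xi)=\xi\cdot y$ to $X$. Let $\lambda$ be the pull-back to $\mathcal{C}$ of the tautological one-form of $T^*M$.

\begin{proposition}\label{chords}
We have $e_1^*\omega-e_0^*\omega=d\lambda$.
\end{proposition}

\begin{proof}
Let $R$ be the generator of the flow $\Psi_r(y,\xi)=((r\xi)\cdot y,\xi)$. Equation \eqref{rho} gives $\iota_Re_0^*\omega=\lambda$. The flow covers the identity of $T^*M$, so it preserves $\lambda$. Hence $\frac{d}{dr}\Psi_r^*e_0^*\omega=d\lambda$. Integrate over $[0,1]$ and use $e_1=e_0\circ\Psi_1$.
\end{proof}

\begin{definition}\label{tame}
Let $J$ be an almost complex structure on $M$ and put $J^*\xi=\xi\circ J$. A two-form $\kappa$ on $X$ \textbf{tames $J$ along the leaves} if $\kappa(\rho_y\xi,\rho_yJ^*\xi)>0$ for all $y$ and all $\xi\neq 0$.
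\end{definition}

For $M=S^2$ we take the standard $J$ and orient the leaves by the frames $(\rho\xi,\rho J^*\xi)$. Taming then means being positive on the leaves.

\subsection{Foliation cycles}

A \textbf{foliation cycle} of an oriented foliation is a closed current which is a limit of positive combinations of Dirac currents along the oriented tangent spaces to the leaves. We use the following results of Sullivan \cite{sullivan}.

\begin{theorem}\label{sullivan}
Consider an oriented $p$-dimensional foliation of a closed manifold. Its foliation cycles are the currents defined by its invariant transverse measures. There is a closed $p$-form positive on the leaves if and only if no non-zero foliation cycle is homologous to zero.
\end{theorem}

\subsection{Symplectic fibrations over the sphere}

Let $p:P\to S^2$ be a fibre bundle with closed connected fibre over the oriented sphere. A symplectic form $\Omega$ on $P$ is \textbf{compatible} if it is non-degenerate on the fibres and positive on their $\Omega$-orthogonal planes, oriented by $dp$.

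The next theorem was proved by Seidel \cite{seidel} and by Lalonde, McDuff and Polterovich \cite{lmp} under monotonicity assumptions on the fibre, and by McDuff \cite{mcduff} for all closed fibres.

\begin{theorem}\label{sections}
Let $\Omega$ be a compatible symplectic form on $P$. Then $(P,\Omega)$ has a non-zero genus zero Gromov--Witten invariant in a class $A\in H_2(P;\Z)$ with $p_*A=[S^2]$. Consequently $\Omega'(A)>0$ for every form $\Omega'$ joined to $\Omega$ by a path of symplectic forms.
\end{theorem}

\begin{remark}
In the references the statement is that the Seidel map of a Hamiltonian fibration is an isomorphism of the quantum homology of the fibre. The coefficients of this map are Gromov--Witten invariants of $P$ in section classes, so one of these is non-zero. Our fibration is Hamiltonian because the fibrewise form has the closed extension $\Omega$. The invariants are defined using a coupling form plus a large positive area form of the base. This is the deformation class of $\Omega$, since adding the pull-back of a non-negative two-form preserves compatibility. The last assertion follows from deformation invariance and the positivity of the area of holomorphic curves.
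\end{remark}

\section{Persistent submanifolds}

We first make the hypothesis of Theorem \ref{main}(i) precise and give some cases in which it holds. Deformations of a single coisotropic submanifold which keep its characteristic foliation fixed are studied in \cite{geudens}.

\begin{definition}
Let $Y\subset X$ be a properly embedded submanifold which is a union of leaves, and such that $\mu|_Y$ is a surjective submersion. Write $Y_x=Y\cap X_x$. We call $Y$ \textbf{persistent} if every $x\in M$ has a neighbourhood $U$ and a smooth trivialization $Y|_U\cong U\times Y_x$ in which the leaves are the sets $\{x'\}\times L$, with $L$ a leaf in $Y_x$.
\end{definition}

A vector field is \emph{foliate} if its bracket with any vector field tangent to $\F$ is tangent to $\F$.

\begin{proposition}\label{connection}
A submanifold $Y$ as above is persistent if and only if $\mu|_Y$ has an Ehresmann connection for which the horizontal lifts of vector fields on $M$ are foliate. The parallel transport of such a connection maps leaves diffeomorphically onto leaves.
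\end{proposition}

\begin{proof}
The local trivializations give local connections with this property. Glue them with a partition of unity on $M$. The coefficients are constant along the leaves, so the lifts remain foliate.

Conversely, parallel transport is given by flows of time-dependent foliate vector fields, so it preserves $\F$. Transport along the rays of a coordinate ball gives the required trivialization.
\end{proof}

\begin{proposition}\label{criteria}
The manifold $X$ is persistent in each of the following cases.
\begin{enumerate}[(i)]
\item The bundle $T\F$ has a smooth complement $D$ in $V$ which is invariant under the actions of the groups $T_x^*M$. This holds if the actions preserve a smooth family of Riemannian metrics on the fibres.
\item The foliation $\F$ of $X$ is Riemannian. This holds if its leaves are the fibres of a fibration.
\item A Lie group acts symplectically on $X$ and transitively on $M$, and $\mu$ is equivariant.
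\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bundle $D$ is symplectic, so $D^\omega\cap V=T\F$ and $D^\omega+V=TX$. Any complement $H$ of $T\F$ in $D^\omega$ is therefore a connection. Let $Z=\rho(df)$ and let $v^H$ be a horizontal lift. The flow of $Z$ preserves $\omega$ and $D$, so $[Z,v^H]$ lies in $D^\omega$. It also lies in $V$, because $Z$ is vertical and $v^H$ is projectable. Hence it is tangent to $\F$. The fields $Z$ locally span $T\F$, so $v^H$ is foliate.

(ii) The subbundle $V/T\F$ of $TX/T\F$ is holonomy invariant, and so is its orthogonal complement for an invariant metric. The map $d\mu$ identifies this complement with $\mu^*TM$. Since $\mu$ is constant on the leaves, vector fields on $M$ correspond to holonomy invariant sections. Any lift of the complement to a subbundle of $TX$ is thus a connection as in Proposition \ref{connection}.

(iii) The group preserves $V$ and $\omega$, hence $\F$. If $g$ is a local section of the orbit map at $x$, then $(x',y)\mapsto g(x')y$ is a trivialization of the required kind.
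\end{proof}

\begin{remark}
In case (i) the fibres are stable coisotropic submanifolds in the sense of \cite{bolle, ginzburg}, with stabilizing forms dual to the vector fields $\rho(\xi)$. Lagrangian fibrations are the case $D=0$.
\end{remark}

\section{Action coordinates from an ergodic measure}

Let $Y$ be persistent and fix a connection as in Proposition \ref{connection}. Fix also a Riemannian metric on $M$ and a point $x_0\in M$, and put $G=T_{x_0}^*M$ and $Y_0=Y_{x_0}$. The abelian group $G$ acts on the compact space $Y_0$, so it has an ergodic invariant Borel probability measure $\nu$.

All paths in this section are piecewise smooth and start at $x_0$. For a path $\gamma$ ending at $x$, let $h_\gamma:Y_0\to Y_x$ be the parallel transport. Its derivative along the leaves defines linear isomorphisms
$$A_\gamma(y)=\rho_{h_\gamma(y)}^{-1}\circ d_yh_\gamma\circ\rho_y:G\to T_x^*M,\qquad y\in Y_0.$$
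We denote their average by
$$B_\gamma=\int_{Y_0}A_\gamma(y)\,d\nu(y).$$

The restriction of $h_\gamma$ to the leaf through $y$ lifts to a diffeomorphism of universal covers $\tilde h^y_\gamma:G\to T_x^*M$, characterized by
\begin{equation}\label{lift}
h_\gamma(\xi\cdot y)=\tilde h^y_\gamma(\xi)\cdot h_\gamma(y),\qquad \tilde h^y_\gamma(0)=0.
\end{equation}
Its derivative at $\xi$ is $A_\gamma(\xi\cdot y)$. Therefore
\begin{equation}\label{integral}
\tilde h^y_\gamma(\xi)=\int_0^1A_\gamma((r\xi)\cdot y)\,\xi\,dr,
\end{equation}
and the invariance of $\nu$ gives
\begin{equation}\label{mean}
\int_{Y_0}\tilde h^y_\gamma(\xi)\,d\nu(y)=B_\gamma\xi.
\end{equation}

An average of invertible matrices may of course be singular. The next proposition, whose argument is familiar from the study of time changes of $\R^k$-actions, shows that ergodicity prevents this.

\begin{proposition}\label{invertible}
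The map $B_\gamma:G\to T_x^*M$ is an isomorphism.
\end{proposition}

\begin{proof}
Since $Y_0$ is compact, $A_\gamma$ and $A_\gamma^{-1}$ are bounded by a constant $C$. The maps $\tilde h^y_\gamma$ and their inverses are then $C$-Lipschitz, for all $y$.

Fix $\xi\neq0$. By \eqref{integral} and Birkhoff's theorem for the flow of $\xi$, the limit
$$b(y)=\lim_{R\to\infty}\frac1R\,\tilde h^y_\gamma(R\xi)=\lim_{R\to\infty}\frac1R\int_0^RA_\gamma((r\xi)\cdot y)\,\xi\,dr$$
exists for $\nu$-almost every $y$, and $\int b\,d\nu=B_\gamma\xi$. The Lipschitz bound for the inverse gives $|b(y)|\geq|\xi|/C$.

For $\zeta\in G$, uniqueness of the lift in \eqref{lift} gives
$$\tilde h^{\zeta\cdot y}_\gamma(R\xi)=\tilde h^y_\gamma(R\xi+\zeta)-\tilde h^y_\gamma(\zeta).$$
This differs from $\tilde h^y_\gamma(R\xi)$ by at most $2C|\zeta|$. Hence both $b$ and its domain are invariant under the whole group $G$. By ergodicity $b=B_\gamma\xi$ almost everywhere, so $B_\gamma\xi\neq0$.
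\end{proof}

For $\gamma:[0,1]\to M$, let $\gamma^t$ be its restriction to $[0,t]$. Define the \textbf{action} $I(\gamma)\in G^*$ by
\begin{equation}\label{action}
\langle I(\gamma),\xi\rangle=\int_0^1\langle B_{\gamma^t}\xi,\dot\gamma(t)\rangle\,dt.
\end{equation}

\begin{proposition}\label{homotopy}
The action $I(\gamma)$ depends only on the homotopy class of $\gamma$ with fixed endpoints.
\end{proposition}

\begin{proof}
The action is invariant under reparametrization, so it is enough to consider a smooth homotopy $\gamma_s$, $s\in[0,1]$, with fixed endpoints. Write $h_{s,t}$ and $\tilde h^y_{s,t}$ for the maps associated with $\gamma_s^t$. For $y\in Y_0$ let $a(y)$ be the $\omega$-area of the square $(s,t)\mapsto h_{s,t}(y)$. This is a smooth function on $Y_0$.

Given $y\in Y_0$ and $\xi\in G$, consider the map
$$\Phi:[0,1]^2\to\mathcal{C},\qquad \Phi(s,t)=\big(h_{s,t}(y),\tilde h^y_{s,t}(\xi)\big),$$
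which is smooth by \eqref{integral}. By \eqref{lift} we have $e_0\circ\Phi=h_{s,t}(y)$ and $e_1\circ\Phi=h_{s,t}(\xi\cdot y)$. Proposition \ref{chords} then yields
$$\int_{[0,1]^2}\Phi^*d\lambda=a(\xi\cdot y)-a(y).$$
Each of the sides $t=0$ and $t=1$ lies over a single point of $M$, so $\lambda$ vanishes on them. Stokes' theorem gives
$$\int_0^1\langle\tilde h^y_{1,t}(\xi),\dot\gamma_1(t)\rangle\,dt-\int_0^1\langle\tilde h^y_{0,t}(\xi),\dot\gamma_0(t)\rangle\,dt=a(\xi\cdot y)-a(y).$$
Now integrate over $y$. By \eqref{mean} the left side becomes $\langle I(\gamma_1)-I(\gamma_0),\xi\rangle$. The right side becomes zero because $\nu$ is invariant.
\end{proof}

\begin{theorem}\label{developing}
The action defines a local diffeomorphism $I:\widetilde M\to G^*\cong\R^k$ on the universal cover of $M$.
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{homotopy}. Let $\gamma$ end at $x$ and take a coordinate ball centred at $x$. Points of $\widetilde M$ near $[\gamma]$ are represented by $\gamma$ followed by a radial segment. Parallel transport depends smoothly on this segment, so $I$ is smooth. Differentiating \eqref{action} along the ray in the direction $v\in T_xM$ gives
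$$\langle d_{[\gamma]}I(v),\xi\rangle=\langle B_\gamma\xi,v\rangle.$$
Thus $d_{[\gamma]}I$ is the transpose of $B_\gamma$, which is invertible by Proposition \ref{invertible}.
\end{proof}

\begin{remark}
For a Lagrangian fibration with connected fibres, $\nu$ is the Haar measure of a torus and $B_\gamma$ is the linear map which transports the period lattice. In that case $I$ is the usual system of action coordinates.
\end{remark}

\section{An inequality for spheres in the base}

We now drop the persistence assumption. In this section $\kappa$ is a closed two-form on $X$ which is non-degenerate on $T\F$.

Each point $y\in X_x$ determines a two-form $\eta_y$ on $T_xM$ as follows. For $v\in T_xM$ let $v^\flat\in T_x^*M$ be the covector such that
\begin{equation}\label{flat}
\kappa(\rho_yv^\flat,\rho_y\xi)=\xi(v)\qquad\text{for all }\xi\in T_x^*M,
\end{equation}
and set
$$\eta_y(v,w)=v^\flat(w)=\kappa(\rho_yw^\flat,\rho_yv^\flat).$$
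These forms give the leading term of the curvature of $\omega_\epsilon=\omega+\epsilon\kappa$.

\begin{proposition}\label{curvature}
Let $K\subset M$ be compact. For all small $\epsilon>0$ the form $\omega_\epsilon$ is non-degenerate on the fibres over $K$. Let $v_\epsilon\in T_yX$ denote the lift of $v\in T_{\mu(y)}M$ which is $\omega_\epsilon$-orthogonal to $V_y$. Then
$$\lim_{\epsilon\to0}\epsilon\,\omega_\epsilon(v_\epsilon,w_\epsilon)=\eta_y(v,w),$$
uniformly for $y\in\mu^{-1}(K)$ and bounded $v,w$.
\end{proposition}

\begin{proof}
Choose a complement $D$ of $T\F$ in $V$. For $a\in T\F$, $b\in D$ and $z\in V$ put
$$Q_\epsilon(a+b,z)=\omega_\epsilon(\epsilon^{-1}a+b,z)=\kappa(a,z)+\omega(b,z)+\epsilon\kappa(b,z),$$
where we used $\omega(a,z)=0$. The right side is also defined for $\epsilon=0$.

The bilinear form $Q_0$ is non-degenerate on $V$. Indeed, suppose that $Q_0(a+b,\cdot)=0$. Taking $z\in T\F$ gives $a=0$, and then $b\in D\cap V^\omega=0$. As $\mu^{-1}(K)$ is compact, $Q_\epsilon$ is non-degenerate there for all small $\epsilon$. This proves the first claim.

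Choose an auxiliary connection on $X\to M$, with lifts $\hat v$. Then
$$v_\epsilon=\hat v+\epsilon^{-1}a_\epsilon+b_\epsilon,$$
where $a_\epsilon\in T\F$ and $b_\epsilon\in D$ solve
$$Q_\epsilon(a_\epsilon+b_\epsilon,z)=-\omega_\epsilon(\hat v,z)\qquad\text{for all }z\in V.$$
The solutions converge uniformly to the solution $(a_0,b_0)$ for $\epsilon=0$. Taking $z=\rho\xi$ and using \eqref{rho}, we find $\kappa(a_0,\rho\xi)=\xi(v)$. Hence $a_0=\rho v^\flat$.

Finally, $w_\epsilon-\hat w$ is vertical, so
$$\epsilon\,\omega_\epsilon(v_\epsilon,w_\epsilon)=\epsilon\,\omega_\epsilon(v_\epsilon,\hat w)=\omega_\epsilon\big(a_\epsilon+\epsilon(\hat v+b_\epsilon),\hat w\big).$$
This converges uniformly to $\omega(\rho v^\flat,\hat w)=v^\flat(w)$.
\end{proof}

Fix a positive area form $\sigma$ on $S^2$. For a map $u:S^2\to M$ which is differentiable at $z$, define
$$m_u(z)=\min_{y\in X_{u(z)}}\eta_y\big(du(\zeta_1),du(\zeta_2)\big),$$
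where $\zeta_1,\zeta_2\in T_zS^2$ satisfy $\sigma(\zeta_1,\zeta_2)=1$. Since $\mu$ is a fibre bundle with compact fibre, $m_u(z)$ depends continuously on the $1$-jet of $u$ at $z$.

\begin{theorem}\label{inequality}
Every Lipschitz map $u:S^2\to M$ satisfies
$$\int_{S^2}m_u\,\sigma\leq0.$$
\end{theorem}

\begin{proof}
A Lipschitz map is a uniform limit of smooth maps whose derivatives are uniformly bounded and converge almost everywhere. By dominated convergence we may assume that $u$ is smooth.

Suppose that the integral is positive. As $m_u$ is continuous, there is a smooth function $g$ on $S^2$ with
$$g<m_u\qquad\text{and}\qquad\int_{S^2}g\,\sigma>0.$$
Let $P$ be a connected component of the pull-back bundle $u^*X$, with its natural maps $p:P\to S^2$ and $q:P\to X$. The fibre of $p$ is closed, and it is connected because $S^2$ is simply connected. Consider the closed forms
$$\Omega_\epsilon=q^*\omega_\epsilon-\epsilon^{-1}p^*(g\sigma).$$

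Apply Proposition \ref{curvature} with $K=u(S^2)$. For small $\epsilon>0$ the form $\Omega_\epsilon$ is non-degenerate on the fibres of $p$. The plane $\Omega_\epsilon$-orthogonal to the fibre at $(z,y)$ has the positive basis $E_i=(\zeta_i,(du(\zeta_i))_\epsilon)$, $i=1,2$. Moreover
$$\lim_{\epsilon\to0}\epsilon\,\Omega_\epsilon(E_1,E_2)=\eta_y\big(du(\zeta_1),du(\zeta_2)\big)-g(z)\geq m_u(z)-g(z)>0,$$
and the convergence is uniform on $P$. So there is $\epsilon_0>0$ such that the forms $\Omega_\epsilon$, $0<\epsilon\leq\epsilon_0$, are a path of compatible symplectic forms.

Theorem \ref{sections}, applied to $\Omega_{\epsilon_0}$, gives a single class $A$ with $p_*A=[S^2]$ on which all of these forms are positive. That is,
$$0<\Omega_\epsilon(A)=\omega(q_*A)+\epsilon\,\kappa(q_*A)-\frac1\epsilon\int_{S^2}g\,\sigma$$
for every $\epsilon\in(0,\epsilon_0]$. The right side tends to $-\infty$ as $\epsilon\to0$, a contradiction.
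\end{proof}

\section{The obstruction theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The first assertion is Theorem \ref{developing}. If $\widetilde M$ were compact, its image in $\R^k$ would be non-empty, compact and open, which is impossible.

(ii) Let $\kappa$ be closed and tame $J$ along the leaves. Then $\kappa$ is non-degenerate on $T\F$. For $v\neq0$, Equation \eqref{flat} gives
\begin{equation}\label{positive}
\eta_y(v,Jv)=(J^*v^\flat)(v)=\kappa(\rho_yv^\flat,\rho_yJ^*v^\flat)>0.
\end{equation}
If $u:S^2\to M$ is $J$-holomorphic, it follows that $m_u\geq0$, with strict inequality wherever $du\neq0$. Theorem \ref{inequality} forces $u$ to be constant.

Now let $M$ be closed with finite fundamental group. Pulling everything back to the universal cover, we may assume that $M$ is simply connected. Fix a Hermitian metric. By \eqref{positive} and compactness there are $c,C>0$ with
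$$\eta_y(v,Jv)\geq c|v|^2\qquad\text{and}\qquad|\eta_y(v,w)|\leq C|v\wedge w|.$$
A closed simply connected manifold satisfies a linear isoperimetric inequality: every Lipschitz loop of length $\ell$ bounds a Lipschitz disc of area at most $C'\ell$. Short loops are coned off in a chart. Long loops are cut, by geodesics to a base point, into $O(\ell)$ loops of bounded length, and these have uniformly bounded filling area.

Suppose that $f:\C\to M$ is $J$-holomorphic and non-constant. Let $\alpha(r)$ be the area of $f$ on the disc of radius $r$, and let $\ell(r)$ be the length of its boundary loop. Close up this disc with a filling of the loop and apply Theorem \ref{inequality}. We obtain
$$c\,\alpha(r)\leq CC'\ell(r).$$
Since $f$ is conformal, the Cauchy--Schwarz inequality gives $\ell(r)^2\leq2\pi r\,\alpha'(r)$. We finish by Ahlfors' length--area argument. Choose $r_0$ with $\alpha(r_0)>0$. The two inequalities give $\alpha'(r)/\alpha(r)^2\geq\delta/r$ for $r\geq r_0$ and some $\delta>0$. The integral of the left side over $[r_0,\infty)$ is at most $1/\alpha(r_0)$, whereas that of the right side diverges. This is a contradiction.

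(iii) A closed form positive on the leaves would tame the standard complex structure of $S^2$ along the leaves. The identity map of $S^2$ would then contradict (ii). The statement on foliation cycles follows from Theorem \ref{sullivan}.
\end{proof}

We record what this says about Question \ref{question}.

\begin{corollary}
Let $k\geq2$.
\begin{enumerate}[(i)]
\item No proper realization of $S^k$ satisfies any of the conditions of Proposition \ref{criteria}. In particular, none is $\mathrm{SO}(k+1)$-equivariant and none has a Riemannian characteristic foliation.
\item No proper realization of $S^2$ contains a closed submanifold of codimension two which is transverse to $\F$ and meets every leaf.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{main}(i). A submanifold as in (ii) is co-oriented by $\F$, and every non-zero invariant transverse measure gives it positive mass. This mass is its intersection number with the corresponding foliation cycle. So no non-zero foliation cycle is homologous to zero, which contradicts Theorem \ref{main}(iii).
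\end{proof}

\begin{remark}
Theorem \ref{main}(iii) uses the symplectic form, and not only the actions of the cotangent spaces. Embed $T^*\C P^1\cong\mathcal{O}(-2)$ in the trivial bundle with fibre $\C^3$, and let it act by translations on $\C P^1\times(\C^3/\Z[i]^3)$. This action is locally free, and the flat K\"ahler form of the torus is closed and positive on its orbits.
\end{remark}

The first two examples show that persistence of $X$ and the existence of a taming form are independent conditions.

\begin{example}
Let $X=\mathbb{T}^4\times S^2$ with
$$\omega=dq_1\wedge dx_1+dq_2\wedge dx_2+d\varphi\wedge dh,$$
where $h\in[-1,1]$ is the height and the other coordinates lie in $\R/\Z$. For $0<\delta<1/2\pi$ the map
$$\mu=(x_1+\delta h\sin2\pi x_1,\ x_2)$$
is a proper realization of $\mathbb{T}^2$. The leaves are spanned by
$$(1+2\pi\delta h\cos2\pi x_1)\,\partial_{q_1}+\delta\sin(2\pi x_1)\,\partial_\varphi\qquad\text{and}\qquad\partial_{q_2},$$
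so $dq_1\wedge dq_2$ is nowhere zero on them. All the leaves over $(0,0)$ are compact, while other fibres contain non-compact leaves. Hence $X$ is not persistent. The submanifold $\{h=1\}$ is persistent.
\end{example}

\begin{example}
Kotschick \cite{kotschick} constructed a closed symplectic six-manifold $W$ with a free symplectic circle action whose orbits are contractible. Its circle-valued moment map is a proper realization of $S^1$, so $W\times W$ is a proper realization of $\mathbb{T}^2$. The leaves are the orbits of a free torus action, and $W\times W$ is persistent by Proposition \ref{criteria}(ii). The leaves are null-homologous, so no closed two-form is positive on them.
\end{example}

\begin{example}\label{ex:nil}
Every closed nilmanifold $N$ has a proper realization with connected fibres. To see this, write $\pi_1(N)$ as a quotient of a finitely generated free nilpotent group $\Gamma$. Passing to Malcev completions gives a submersion $N'\to N$ with connected fibres, where $N'$ is the nilmanifold with fundamental group $\Gamma$.

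The Lie algebra of $N'$ is positively graded, so it has an invertible derivation $\partial$. The affine representation $v\mapsto(\mathrm{ad}_v,\partial v)$ defines an affine structure on $N'$ (compare \cite{scheuneman}). Its linear holonomy $\mathrm{Ad}(\Gamma)$ preserves a lattice. Hence there is a parallel lattice $\Lambda\subset T^*N'$, and
$$T^*N'/\Lambda\longrightarrow N'\longrightarrow N$$
is the required realization. By a theorem of Benoist \cite{benoist}, $N$ can be chosen with no affine structure. Thus the first assertion of Theorem \ref{classical} fails for general proper realizations, and it cannot be the route to a full answer to Question \ref{question}.
\end{example}

\begin{thebibliography}{99}

\bibitem{benoist} Y. Benoist, Une nilvari\'et\'e non affine, \emph{J. Differential Geom.} 41 (1995), 21--52.

\bibitem{bolle} P. Bolle, A contact condition for $p$-codimensional submanifolds of a symplectic manifold $(2\leq p\leq n)$, \emph{Math. Z.} 227 (1998), 211--230.

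\bibitem{cf} M. Crainic and R. L. Fernandes, Integrability of Poisson brackets, \emph{J. Differential Geom.} 66 (2004), 71--137.

\bibitem{cfm} M. Crainic, R. L. Fernandes and I. M\u{a}rcu\c{t}, \emph{Lectures on Poisson Geometry}, Graduate Studies in Mathematics 217, American Mathematical Society, 2021.

\bibitem{cfmt} M. Crainic, R. L. Fernandes and D. Mart\'{\i}nez Torres, Regular Poisson manifolds of compact types, \emph{Ast\'erisque} 413 (2019).

\bibitem{dd} P. Dazord and T. Delzant, Le probl\`eme g\'en\'eral des variables actions-angles, \emph{J. Differential Geom.} 26 (1987), 223--251.

\bibitem{duistermaat} J. J. Duistermaat, On global action-angle coordinates, \emph{Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{fm} P. Frejlich and I. M\u{a}rcu\c{t}, The homology class of a Poisson transversal, arXiv:1704.04724.

\bibitem{geudens} S. Geudens, On deformations of coisotropic submanifolds with fixed characteristic foliation, arXiv:2212.04442.

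\bibitem{ginzburg} V. L. Ginzburg, Coisotropic intersections, \emph{Duke Math. J.} 140 (2007), 111--163.

\bibitem{karasev} M. V. Karasev, Analogues of the objects of Lie group theory for nonlinear Poisson brackets, \emph{Math. USSR-Izv.} 28 (1987), 497--527.

\bibitem{kotschick} D. Kotschick, Free circle actions with contractible orbits on symplectic manifolds, \emph{Math. Z.} 252 (2006), 19--25.

\bibitem{lmp} F. Lalonde, D. McDuff and L. Polterovich, Topological rigidity of Hamiltonian loops and quantum homology, \emph{Invent. Math.} 135 (1999), 369--385.

\bibitem{mcduff} D. McDuff, Quantum homology of fibrations over $S^2$, \emph{Internat. J. Math.} 11 (2000), 665--721.

\bibitem{mineur} H. Mineur, R\'eduction des syst\`emes m\'ecaniques \`a $n$ degr\'es de libert\'e admettant $n$ int\'egrales premi\`eres uniformes en involution aux syst\`emes \`a variables s\'epar\'ees, \emph{J. Math. Pures Appl.} 15 (1936), 385--389.

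\bibitem{polterovich} L. Polterovich, Gromov's K-area and symplectic rigidity, \emph{Geom. Funct. Anal.} 6 (1996), 726--739.

\bibitem{scheuneman} J. Scheuneman, Affine structures on three-step nilpotent Lie algebras, \emph{Proc. Amer. Math. Soc.} 46 (1974), 451--454.

\bibitem{schwartzman} S. Schwartzman, Asymptotic cycles, \emph{Ann. of Math.} 66 (1957), 270--284.

\bibitem{seidel} P. Seidel, $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, \emph{Geom. Funct. Anal.} 7 (1997), 1046--1095.

\bibitem{sullivan} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, \emph{Invent. Math.} 36 (1976), 225--255.

\bibitem{weinstein} A. Weinstein, Symplectic groupoids and Poisson manifolds, \emph{Bull. Amer. Math. Soc.} 16 (1987), 101--104.

\end{thebibliography}
\end{document}
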